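\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\numberwithin{equation}{section}

\newcommand{\KW}{\textnormal{KW}}
\newcommand{\tU}{\textnormal{U}}
\newcommand{\MUX}{\textnormal{MUX}}
\newcommand{\CC}{\mathsf{CC}}
\newcommand{\CCphd}{\mathsf{CC^{phd}}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{A Short Proof of the Composition Theorem of a Universal Relation and Most Functions via Common Agreement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The KRW conjecture predicts that formula depth roughly adds up under composition. One of its standard test cases is the composition $\tU_m\diamond\KW_f$ of a universal relation and a function $f:\bits^n\to\bits$. Wu proved that for most $f$ this problem needs $m+n-O(\sqrt m)$ bits of communication when $m=\omega(\log^2 n)$ and $n=\omega(\sqrt m)$. Chukhin, Kulikov, Mihajlin and Smal recently found a counting argument that reduces the loss to $O(\log n)$.

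We prove Wu's theorem in about a page. We keep the outline of the counting argument and replace both of its technical lemmas. The first is replaced by the ordinary Karchmer--Wigderson theorem, applied once per row. The second is replaced by convexity and the following observation: if one guess is correct for several functions on the same matrix, then every row of that matrix is a point where all these functions agree. Wu's theorem on multiplexors in the partially half-duplex model follows as a corollary.
\end{abstract}

\tableofcontents

\section{Introduction}
No explicit function is known to require formulas of super-logarithmic depth. Karchmer, Raz and Wigderson \cite{KRW95} proposed to obtain one from the block composition
\[
(g\diamond f)(X_1,\ldots,X_m)=g(f(X_1),\ldots,f(X_m)).
\]
They conjectured that the depth of $g\diamond f$ is close to the sum of the depths of $g$ and $f$, and showed that this would give $\mathbf P\not\subseteq\mathbf{NC^1}$. The question is one of communication complexity, because the depth of $f$ equals the complexity of the relation $\KW_f$ \cite{KW90}. In this relation two players hold $x\in f^{-1}(1)$ and $y\in f^{-1}(0)$ and look for a coordinate where the strings differ.

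The universal relation $\tU_m$ asks for such a coordinate in two arbitrary distinct strings of length $m$. Putting it in place of one or both functions gives more tractable versions of the conjecture. Nearly tight bounds are known for $\tU_m\diamond\tU_n$ \cite{EIRS01,HW93} and for $\KW_g\diamond\tU_n$ \cite{GMWW17,KM18}. The remaining case is $\tU_m\diamond\KW_f$, which can be solved with $m+\CC(\KW_f)+O(\log m)$ bits in the obvious way. Mihajlin and Smal \cite{MS21} proved a lower bound of $1.5n-o(n)$ for some $f$ when $m=n$. Wu \cite{Wu23} then obtained an asymptotically tight bound for most $f$.

\subsection{Our results}
We give a short proof of Wu's main theorem.

\begin{thm}[{\cite[Theorem 1.5]{Wu23}}]\label{main}
Suppose that $m=\omega(\log^2 n)$ and $n=\omega(\sqrt m)$. With probability $1-o(1)$, a uniformly random $f:\bits^n\to\bits$ satisfies
\[
\CC(\tU_m\diamond\KW_f)\ge m+n-O(\sqrt m).
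\]
\end{thm}

Wu derives it from the following theorem about multiplexors. We obtain that theorem too, with the same parameters, by arguing in the opposite direction.

\begin{thm}[{\cite[Theorem 1.6]{Wu23}}]\label{mux}
Suppose that $m=\omega(\log^2 n)$ and $n=\omega(\sqrt m)$. Every set $\mathcal F$ of at least $2^{2^n-2^{n-\sqrt m}}$ functions $\bits^n\to\bits$ satisfies
\[
\CCphd(\tU_m\diamond\MUX_{\mathcal F})\ge m+n-O(\sqrt m).
\]
\end{thm}

\paragraph{Comparison with related works.}
Wu's proof takes place in the partially half-duplex model. It builds a tree of restrictions, discarding at each node the matrices that have too few new rows. It then reduces from nondeterministic non-equality, and iterates the resulting bound. None of these steps is used here.

The closest work is by Chukhin, Kulikov, Mihajlin and Smal \cite[Sections 2.3 and 6]{CKMS26}, who prove the stronger bound $m+n-O(\log n)$ for $m\le n^2$. They follow the protocol on inputs $(X,X)$, turn the rest of it into a map that guesses the values of $f$ on the rows of $X$, and take a union bound over such maps. We use this outline. Their proof rests on two technical lemmas, and our contribution is to replace both.
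\begin{itemize}
\item They encode the remaining protocol, including its rejecting leaves, as a formula with $2^m$ auxiliary variables. They prove an identity for this formula and decode the guess from it. We apply the Karchmer--Wigderson theorem, unchanged, to each row. There are no auxiliary variables and no decoding, and rejecting leaves are never examined.
\item They use a tail bound for guesses that are correct on a $2^{1-m}$ fraction of the matrices. The obstacle to bounds of this kind is that matrices share rows, so the successes of a guess are dependent. For Wu's theorem a fraction $2^{-m+O(\sqrt m)}$ is enough, and we show that at this density the dependence can be bypassed. Our argument looks at a single random matrix and never asks whether two rows coincide.
\end{itemize}
The second replacement has a price: it gives Wu's loss $O(\sqrt m)$, and not the sharper loss of \cite{CKMS26}.

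\paragraph{Our approach.}
A protocol of depth $s+h$ yields $m$ formulas of depth $h$ that guess all of $f(X_1),\ldots,f(X_m)$ on a $2^{-s}$ fraction of the matrices $X$. Suppose that the same formulas do this for many functions, and pick $r$ of these functions at random. By convexity, the guess is correct for all $r$ at once with probability at least $2^{-sr}$. When this happens, every row of $X$ lies in the set where the $r$ functions agree. That set almost always has density $O(2^{-r})$, so the probability is at most about $2^{-rm+O(m)}$. Hence $s\ge m-O(m/r)$. Counting formulas shows that the argument applies with $h=n-2r$, and we take $r$ of order $\sqrt m$.

The individual tools are classical. Averaging over the inputs $(X,X)$ is the usual opening move for universal relations; see \cite{DM18,MS21,Wu23}. Counting formulas goes back to Riordan and Shannon \cite{RS42}, and the convexity step is the one used by K\H{o}v\'ari, S\'os and Tur\'an \cite{KST54}. The principle that many functions served by one small formula would agree too often also underlies the well-mixed sets of Mihajlin and Sofronova \cite{MS22}.

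\subsection{Organization of the rest of the paper}
Section~\ref{s2} gives the definitions and two textbook facts. Section~\ref{s3} contains the whole proof of Theorem~\ref{main}. Section~\ref{s4} deduces Theorem~\ref{mux}, and is the only place where Section~\ref{s2.3} is needed. Section~\ref{s5} has some closing comments.

\section{Preliminaries and Notations}\label{s2}
Logarithms are to base $2$. The rows of a matrix $X\in\bits^{m\times n}$ are $X_1,\ldots,X_m$. For $f:\bits^n\to\bits$ we write $f(X)=(f(X_1),\ldots,f(X_m))$. Random matrices and random functions are always uniformly distributed.

\subsection{Communication complexity}
A deterministic protocol is a binary tree whose leaves are labeled with outputs. Each internal node is owned by Alice or Bob, and the owner selects a child according to his or her input. The input pairs that reach a given node form a rectangle, that is, a product set. We write $\CC(R)$ for the least depth of a protocol that solves the problem $R$.

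\subsection{Karchmer--Wigderson relations and their compositions}
\begin{defn}
In $\tU_m\diamond\KW_f$, Alice holds $X\in\bits^{m\times n}$ and Bob holds $Y\in\bits^{m\times n}$. Any position $(i,j)$ with $X_{i,j}\ne Y_{i,j}$ is a valid output. The symbol $\bot$ is valid exactly when $f(X)=f(Y)$.
\end{defn}

\begin{defn}
In $\tU_m\diamond\MUX_{\mathcal F}$, Alice holds $(f,X)$ and Bob holds $(g,Y)$, where $f,g\in\mathcal F$ and $X,Y\in\bits^{m\times n}$. Any position where $X$ and $Y$ differ is a valid output. The symbol $\bot$ is valid exactly when $f\ne g$ or $f(X)=g(Y)$.
\end{defn}

A \emph{formula} is a binary tree of AND and OR gates whose leaves are literals or constants. We recall two standard facts, with their usual proofs.

\begin{fact}[\cite{KW90}]\label{kw}
Let $P,Q\subseteq\bits^k$. Suppose that a protocol of depth at most $h$ finds, for every $(x,y)\in P\times Q$, a coordinate where $x$ and $y$ differ. Then some formula of depth at most $h$ equals $1$ on $P$ and $0$ on $Q$.
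\end{fact}
\begin{proof}
If $P$ or $Q$ is empty, take a constant. Otherwise, if the protocol is a single leaf, take the appropriate literal of its output coordinate. If Alice speaks first, her bit splits $P$ in two, and we take the OR of the two formulas given by induction. If Bob speaks first, his bit splits $Q$, and we take the AND.
\end{proof}

\begin{fact}\label{count}
Formulas of depth at most $h$ in $k$ variables compute at most $(4k+4)^{2^h}$ different functions.
\end{fact}
\begin{proof}
Since $\varphi=\varphi\wedge\varphi$, we may take the tree to be complete of depth $h$. There are $2k+2$ choices for each of its $2^h$ leaves and two choices for each of its $2^h-1$ gates.
\end{proof}

\subsection{Half-duplex communication complexity}\label{s2.3}
In each round of a half-duplex protocol \cite{HIMS18}, each player chooses to send $0$, send $1$ or receive. The choice depends on the player's input and history, where the history lists the player's earlier actions and received bits. A round is \emph{classical} if exactly one player sends, and then the other player receives that bit. If both send, the bits are lost. If both receive, an adversary decides what they hear. After a fixed number of rounds, each player's history determines an output, and the two outputs must be equal and valid.

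A protocol for $\tU_m\diamond\MUX_{\mathcal F}$ is \emph{partially half-duplex} \cite{MS21} if all its rounds are classical whenever $f=g$. The least number of rounds of such a protocol is denoted by $\CCphd(\tU_m\diamond\MUX_{\mathcal F})$.

\section{A Composition Theorem of a Universal Relation and Most Functions}\label{s3}
Say that a map $\Phi:\bits^{m\times n}\to\bits^m$ \emph{$s$-predicts} a function $f:\bits^n\to\bits$ if
\[
\Pr_X[\Phi(X)=f(X)]\ge2^{-s}.
\]
The first lemma shows that a function with a short protocol is predicted by shallow formulas. The second shows that no map predicts many functions.

\begin{lem}[The formula lemma]\label{formula}
Let $s,h\ge0$ be integers. If $\CC(\tU_m\diamond\KW_f)\le s+h$, then $f$ is $s$-predicted by a tuple $\Phi=(\varphi_1,\ldots,\varphi_m)$ of formulas of depth at most $h$ in the $mn$ entries of $X$.
\end{lem}
\begin{proof}
Run an optimal protocol on each input $(X,X)$ until it has sent $s$ bits or has halted. These runs end in at most $2^s$ nodes. So there are a node $v$ and a set $A$, containing at least a $2^{-s}$ fraction of all matrices, such that the run ends in $v$ for every $X\in A$. The subtree at $v$ has depth at most $h$, and the rectangle of $v$ contains $A\times A$.

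Fix a row index $i$, and let $P=\{X\in A: f(X_i)=1\}$ and $Q=A\setminus P$. The output $\bot$ is invalid on $P\times Q$, so on these inputs the subtree finds a position where the matrices differ. Fact~\ref{kw} gives a formula $\varphi_i$ of depth at most $h$ with $\varphi_i(X)=f(X_i)$ for all $X\in A$. Thus $\Phi(X)=f(X)$ on $A$.
\end{proof}

\begin{lem}[The agreement lemma]\label{agree}
Let $1\le r\le n$ and $s\ge0$ be integers with $sr<(r-4)m$, and put $u=2^{n-r+4}$. Then any map $\Phi$ $s$-predicts at most a $2^{m-u/r}$ fraction of all functions.
\end{lem}
\begin{proof}
Let $\mathcal G$ be the set of functions that $\Phi$ $s$-predicts, and let $\gamma=\Pr_f[f\in\mathcal G]$. Choose a random matrix $X$ and random functions $f_1,\ldots,f_r:\bits^n\to\bits$, all independently. Let $W$ be the event that $f_j\in\mathcal G$ and $f_j(X)=\Phi(X)$ for every $j$. By convexity,
\begin{equation}\label{lower}
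\Pr[W]=\E_X\Bigl[\Pr_f[f\in\mathcal G\text{ and }f(X)=\Phi(X)]^r\Bigr]\ge(\gamma2^{-s})^r.
\end{equation}

Let $S=\{x\in\bits^n: f_1(x)=\cdots=f_r(x)\}$. Each point belongs to $S$ independently with probability $2^{1-r}$. Since $\binom Nu\le(eN/u)^u$,
\[
\Pr[\,|S|\ge u\,]\le\binom{2^n}{u}2^{(1-r)u}\le(e/8)^u\le2^{-u}.
\]

If $W$ occurs, then all $r$ functions lie in $\mathcal G$, and \emph{every row of $X$ lies in $S$}. The first event has probability $\gamma^r$. Given the functions, the second has probability exactly $(|S|/2^n)^m$. When $|S|<u$, this is at most $2^{(4-r)m}\le2^{-sr-1}$. Therefore
\begin{equation}\label{upper}
\Pr[W]\le2^{-u}+\tfrac12(\gamma2^{-s})^r.
\end{equation}
Together, \eqref{lower} and \eqref{upper} give $\gamma^r\le2^{sr+1-u}\le2^{mr-u}$.
\end{proof}

A union bound now gives an explicit form of Theorem~\ref{main}. The constants are not optimized.

\begin{thm}\label{explicit}
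If $m\ge2500$ and $2\sqrt m\le n\le2^m$, then
\[
\Pr_f\bigl[\CC(\tU_m\diamond\KW_f)\le m+n-10\sqrt m\,\bigr]<2^{-2^{n-\sqrt m}}.
\]
\end{thm}
\begin{proof}
Set
\[
r=\lceil\sqrt m/2\rceil,\qquad s=m-17r,\qquad h=n-2r.
\]
Then $r\ge25$, both $s$ and $h$ are nonnegative, and $s+h\ge m+n-10\sqrt m$. Since $m\le4r^2$, we have $sr<(r-4)m$, so Lemma~\ref{agree} applies with $u=2^{r+4}\cdot2^h$.

By Lemma~\ref{formula}, every $f$ in the event is $s$-predicted by a tuple of $m$ formulas of depth at most $h$. By Fact~\ref{count}, these tuples compute at most $(4mn+4)^{m2^h}\le2^{2m^22^h}$ maps. By Lemma~\ref{agree}, the logarithm of the probability is therefore at most
\[
2m^22^h+m-\frac ur\;\le\;\Bigl(2m^2+m-\frac{2^{r+4}}r\Bigr)2^h\;\le\;-4\cdot2^h\;<\;-2^{n-\sqrt m}.
\]
The second inequality holds because $2m^2+m+4\le33r^4\le2^{r+4}/r$ for $r\ge25$. The last holds because $2r<\sqrt m+2$.
\end{proof}

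If $m=\omega(\log^2n)$ and $n=\omega(\sqrt m)$, then the hypotheses of Theorem~\ref{explicit} eventually hold, and $n-\sqrt m\to\infty$. This proves Theorem~\ref{main}.

\section{A Composition Theorem of a Universal Relation and a Multiplexor}\label{s4}
A partially half-duplex protocol becomes an ordinary protocol when both players are given the same fixed function. This observation is also used in \cite{Wu23}; we include a proof.

\begin{lem}\label{fix}
For every $f\in\mathcal F$ we have $\CC(\tU_m\diamond\KW_f)\le\CCphd(\tU_m\diamond\MUX_{\mathcal F})$.
\end{lem}
\begin{proof}
Give $f$ to both players, so that all rounds are classical. We show by induction on the number of rounds that the pairs $(X,Y)$ producing a given string of transmitted bits form a rectangle, on which both histories are constant.

Consider such a rectangle, and assume it is nonempty. If Alice sends in the next round on some $X$, then Bob must receive on every $Y$, and hence Alice must send on every $X$. Otherwise Alice receives on every $X$, and Bob must send on every $Y$. In both cases the string determines the sender. The next bit splits the sender's side of the rectangle and determines both new histories, which completes the induction.

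These rectangles form an ordinary protocol tree of the same depth. The players hold the same function, so $\bot$ is output only when $f(X)=f(Y)$. The tree therefore solves $\tU_m\diamond\KW_f$.
\end{proof}

Theorem~\ref{mux} follows from the next statement.

\begin{thm}
If $m\ge2500$, $2\sqrt m\le n\le2^m$ and $|\mathcal F|\ge2^{2^n-2^{n-\sqrt m}}$, then
\[
\CCphd(\tU_m\diamond\MUX_{\mathcal F})>m+n-10\sqrt m.
\]
\end{thm}
\begin{proof}
By Theorem~\ref{explicit}, fewer than $|\mathcal F|$ functions satisfy $\CC(\tU_m\diamond\KW_f)\le m+n-10\sqrt m$. Apply Lemma~\ref{fix} to a member of $\mathcal F$ that is not one of them.
\end{proof}

\section{Conclusion and Discussion}\label{s5}
The loss in our proof is the sum of two costs. Comparing $r$ functions costs $O(m/r)$ bits in the first part of the protocol, through the condition $sr<(r-4)m$. It costs $O(r)$ bits in the second part, because $r$ random functions agree on only about $2^{n-r+1}$ points, which limits how many formulas the union bound can cover. The two costs balance at $r=\Theta(\sqrt m)$. For a logarithmic loss one should turn to the finer estimate of \cite{CKMS26}.

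Lemma~\ref{formula} holds for every $f$, and it uses the correctness of the protocol only on pairs with $f(X)\ne f(Y)$. The randomness of $f$ enters only through Lemma~\ref{agree} and the union bound. Like the earlier proofs, ours does not settle whether $\CC(\tU_m\diamond\KW_f)$ is close to $m+\CC(\KW_f)$ for every non-constant $f$.

\begin{thebibliography}{GMWW17}

\bibitem[CKMS26]{CKMS26}
N.~Chukhin, A.~S. Kulikov, I.~Mihajlin and A.~V. Smal.
Solving one of many instances is almost as hard as solving one.
arXiv:2611.36230, 2026.

\bibitem[DM18]{DM18}
I.~Dinur and O.~Meir.
Toward the KRW composition conjecture: cubic formula lower bounds via communication complexity.
\emph{Computational Complexity} 27(3), 2018.

\bibitem[EIRS01]{EIRS01}
J.~Edmonds, R.~Impagliazzo, S.~Rudich and J.~Sgall.
Communication complexity towards lower bounds on circuit depth.
\emph{Computational Complexity} 10(3), 2001.

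\bibitem[GMWW17]{GMWW17}
D.~Gavinsky, O.~Meir, O.~Weinstein and A.~Wigderson.
Toward better formula lower bounds: the composition of a function and a universal relation.
\emph{SIAM Journal on Computing} 46(1), 2017.

\bibitem[HIMS18]{HIMS18}
K.~Hoover, R.~Impagliazzo, I.~Mihajlin and A.~V. Smal.
Half-duplex communication complexity.
In \emph{ISAAC}, 2018.

\bibitem[HW93]{HW93}
J.~H{\aa}stad and A.~Wigderson.
Composition of the universal relation.
In \emph{Advances in Computational Complexity Theory}, DIMACS Series 13, 1993.

\bibitem[KM18]{KM18}
S.~Koroth and O.~Meir.
Improved composition theorems for functions and relations.
In \emph{APPROX/RANDOM}, 2018.

\bibitem[KRW95]{KRW95}
M.~Karchmer, R.~Raz and A.~Wigderson.
Super-logarithmic depth lower bounds via the direct sum in communication complexity.
\emph{Computational Complexity} 5, 1995.

\bibitem[KST54]{KST54}
T.~K\H{o}v\'ari, V.~T. S\'os and P.~Tur\'an.
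On a problem of K.~Zarankiewicz.
\emph{Colloquium Mathematicum} 3, 1954.

\bibitem[KW90]{KW90}
M.~Karchmer and A.~Wigderson.
Monotone circuits for connectivity require super-logarithmic depth.
\emph{SIAM Journal on Discrete Mathematics} 3(2), 1990.

\bibitem[MS21]{MS21}
I.~Mihajlin and A.~Smal.
Toward better depth lower bounds: the XOR-KRW conjecture.
In \emph{CCC}, 2021.

\bibitem[MS22]{MS22}
I.~Mihajlin and A.~Sofronova.
A better-than-$3\log n$ depth lower bound for De Morgan formulas with restrictions on top gates.
In \emph{CCC}, 2022.

\bibitem[RS42]{RS42}
J.~Riordan and C.~E. Shannon.
The number of two-terminal series-parallel networks.
\emph{Journal of Mathematics and Physics} 21, 1942.

\bibitem[Wu23]{Wu23}
H.~Wu.
An improved composition theorem of a universal relation and most functions via effective restriction.
arXiv:2310.07422, 2023.

\end{thebibliography}
\end{document}
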